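# Classification of order-preserving Brownian flows and of the scaling limits of disturbance flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all translation-invariant flows of order-preserving maps of the line, or of the circle, which have stationary independent increments and Brownian trajectories. These are exactly the limits of disturbance flows with small steps, when no localization is assumed. Apart from rigid translation, each flow corresponds to one triple, consisting of a covariance function, a group of commensurable separations at which trajectories lock together, and a splitting measure. We give a necessary and sufficient condition for convergence to each flow. In the absence of locking, convergence of the two-point motion implies convergence of the whole flow. We deduce existence and uniqueness of Harris flows without regularity or non-degeneracy conditions on the covariance. In the presence of locking, a flow need not be reversible, and for no $k$ do the $k$-point motions determine every flow.

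## 1. Introduction

The subject of this paper is the composition of independent random order-preserving maps in one dimension. Our main results are Theorems 7.1 and 7.2. The first lists all the limits that can arise when the maps are translation-invariant in law and a single trajectory becomes Brownian. The second says when each limit occurs. The starting point is the theorem of Norris and Turner [17] that small, localized disturbances of the circle converge to the coalescing Brownian flow. They view this as a scaling limit for random walks on the homeomorphism group of the circle, universal within the localized class. Here we find the limits of all small disturbances.

One expects a limit to be a Harris flow, that is, a family of Brownian motions whose covariation is a positive definite function $b$ of their separation. This picture needs two corrections. First, $b$ need not be the limit of the covariances of the disturbances, because the quantity which passes to the limit is the speed measure of the separation. Second, two trajectories may *lock* at a non-zero separation, move in parallel for a set of times of positive measure, and come apart again. We show that the locking separations form a group $G$ of commensurable numbers, so on the circle they are rational. A locked family of trajectories breaks in two at rates given by a measure $\Pi$ on subsets of $G$. The triple $(b,G,\Pi)$ is a complete invariant, and we determine which triples occur.

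One line of earlier work concerns the flows themselves. Baxendale [2] showed that a Brownian flow of diffeomorphisms is determined by its two-point motion. Arratia [1] constructed the coalescing Brownian flow, later developed into the Brownian web [8]. Harris [9] constructed flows for covariances which are Lipschitz away from the origin and satisfy a non-degeneracy condition; see also [16], and [25] for a recent formulation. Le Jan and Raimond [14] gave a general correspondence between flows and consistent families of $n$-point motions. It is known that two-point motions fail to determine flows with jumps [5] and sticky flows of kernels [10]. Our locked flows are continuous flows of maps. Their local behaviour is modelled on the sticky Brownian motions and webs of Howitt and Warren [10] and Schertzer, Sun and Swart [21].

A second line of work proves convergence under sufficient conditions. The limit is the coalescing Brownian flow in [6, 7, 12, 17, 18], an inhomogeneous version of it in [3], and a given Harris flow, approximated by smoothing its covariance, in [24]. Chen, Li, Procaccia and Zong [4] have recently strengthened the convergence in [17] to the topology of the Brownian web, again for localized disturbances.

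We do not attempt to solve the $n$-point martingale problem, whose coefficients may be degenerate and discontinuous on a dense set. We run one flow forwards and another backwards, and compare them through the function $\max_i(x_i-y_i)$. This combines Siegmund's duality [22] with piecewise linear test functions, as used in [10]. To restrict the set of locking separations we use the covering argument of Ruzsa [20], in a form familiar for closed approximate groups [15].

Our results have some limitations. They rely on translation invariance, and they do not cover limits with jumps in time. The topology is that of finite-dimensional distributions or, on the circle, that of [17]; we do not consider the Hausdorff topology on sets of paths.

In Section 2 we define flows and prove compactness. Section 3 analyses the two-point motion and introduces the triple $(b,G,\Pi)$. Section 4 identifies the time reversal of a flow, which is used in Section 5 to prove uniqueness. The flows are constructed in Section 6. The main theorems and some consequences are in Section 7. Two technical proofs are deferred to the Appendix.

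## 2. Flows and disturbance flows

Consider the space of nondecreasing right-continuous maps $f:\mathbb R\to\mathbb R$, with the topology of convergence at continuity points of the limit. Write $\tilde f(x)=f(x)-x$ and $f^{-1}(y)=\inf\{x:f(x)>y\}$. A random map $F$ is *stationary* if $F(\cdot+u)-u$ has the law of $F$ for every $u$.

A stationary map is almost surely continuous at any given point and unbounded in both directions, and its inverse is stationary. Hence convergence in law of stationary maps is convergence of finite-dimensional distributions, and composition of independent stationary maps is continuous in law. By Helly's theorem, a family of stationary maps is tight if their values at $0$ are tight.

For $x>0$, stationarity gives $(F(kx)-F(0))/k\to x$ in probability. The ergodic theorem for non-negative sequences then gives
$$\mathbb E\big(F(x)-F(0)\big)=x. \tag{2.1}$$
In particular, if $F_n\to F$ in law, the variables $F_n(x)-F_n(0)$ are uniformly integrable. For $x,y\in\mathbb R^n$ set
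$$M(x,y)=\max_{i}(x_i-y_i),$$
and let maps act on $\mathbb R^n$ coordinatewise.

**Lemma 2.1.** *If $F$ is stationary, then $M(F(x),y)$ and $M(x,F^{-1}(y))$ have the same law.*

*Proof.* If $F(x_i)<y_i+u$ then $x_i\le F^{-1}(y_i+u)$. If $x_i<F^{-1}(y_i+u)$ then $F(x_i)\le y_i+u$. Also $F^{-1}(\cdot+u)$ has the law of $F^{-1}+u$. So the probability that either variable is less than $u$ is at most the probability that the other is at most $u$. ∎

A *flow* is a family of stationary maps $(\Phi_{ts}:s\le t)$ such that:

- $\Phi_{us}=\Phi_{ut}\circ\Phi_{ts}$ almost surely, for $s\le t\le u$;
- the maps for disjoint time intervals are independent;
- $\Phi_{ts}$ has the law of $\Phi_{t-s}:=\Phi_{t-s,0}$, and $\Phi_t\to\mathrm{id}$ in law as $t\to0$.

We identify flows for which the laws of $\Phi_t$ agree for all $t$. The process $(\Phi_t(x))_{t\ge0}$, for $x\in\mathbb R^n$, is the *$n$-point motion*. Its coordinates are Lévy processes, and we take cadlag versions. All martingales refer to the filtration $(\mathcal F_t)$ of the flow.

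The flow is *Brownian* if $\Phi_t(0)$ has law $N(0,t)$. Up to a drift and a linear change of time, this covers every non-deterministic flow with continuous trajectories. The flow is *on the circle* if its maps commute with translation by $1$.

The *disturbance flow* with stationary disturbance $F$ and rate $\rho$ applies independent copies of $F$ at the times of a Poisson process of rate $\rho$. The flows of [17] are those on the circle with $F(x)=f(x-\zeta)+\zeta$, where $f$ is fixed and $\zeta$ is uniform.

Write $\Phi^n\to\Phi$ if $\Phi^n_t\to\Phi_t$ in law for all $t$. Call a sequence of flows *diffusive* if $\Phi^n_1(0)\to N(0,1)$ in law. For Lévy processes, this is equivalent to weak convergence of a trajectory to Brownian motion.

**Proposition 2.2.** *Every diffusive sequence of flows has a subsequence converging to a Brownian flow. Every Brownian flow is a limit of disturbance flows.*

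*Proof.* By tightness, along a subsequence, $\Phi^n_t$ converges in law for all rational $t$. The increment $\Phi^n_{t+h}(x)-\Phi^n_t(x)$ converges in law to $N(0,h)$, so the convergence extends to all $t$. The limit laws form a semigroup under composition, and so define a Brownian flow. Conversely, given $\Phi$, take disturbance $\Phi_{1/n}$ and rate $n$. The resulting map at time $t$ has the law of $\Phi_{N/n}$, where $N$ is an independent Poisson variable of mean $nt$. ∎

On the circle, this mode of convergence is as strong as that of [17]. We use the spaces $C^\circ(\mathbb R,\mathcal D)$ and $D^\circ(\mathbb R,\mathcal D)$ of continuous and cadlag weak flows defined there. The proof is in the Appendix.

**Proposition 2.3.** *Suppose that disturbance flows $\Phi^n$ on the circle converge to a Brownian flow $\Phi$. Then $\Phi$ has a version in $C^\circ(\mathbb R,\mathcal D)$, and $\Phi^n\to\Phi$ weakly in $D^\circ(\mathbb R,\mathcal D)$.*

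## 3. The characteristics of a Brownian flow

The *separation process* of a flow, started from $x$, is $D_t=\Phi_t(x)-\Phi_t(0)$. By stationarity it is a Markov process, and the difference of any two trajectories is a copy of it. For a finite set $A\subset\mathbb R$ and $x_0\in A$, define
$$\Theta_t(A)=\mathbb E\max_{x\in A}\big(\tilde\Phi_t(x)-\tilde\Phi_t(x_0)\big),\qquad \theta_t(x)=\Theta_t(\{0,x\})=\tfrac12\mathbb E|D_t-x|.$$
By (2.1), $\Theta_t(A)$ does not depend on $x_0$ and is continuous under convergence of flows. It is unchanged when $A$ is translated. The function $\theta_t$ is continuous, even and subadditive.

Suppose from now on that $\Phi$ is Brownian. Set $M_t=\max_A\tilde\Phi_t$, so that $\Theta_t(A)=\mathbb EM_t$. By monotonicity,
$$M_{t+s}\le M_t+\max_{x\in A}\tilde\Phi_{t+s,t}(x+M_t),$$
and the last term has the law of $M_s$. So $\Theta_t(A)$ is subadditive in $t$, and we can define
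$$\Theta(A)=\lim_{t\to0}\frac{\Theta_t(A)}t=\sup_{t>0}\frac{\Theta_t(A)}t\in[0,\infty],\qquad\theta(x)=\Theta(\{0,x\}).$$
Set
$$G=\{x:\theta(x)<\infty\},\qquad G_0=\{x:\theta(x)=0\}.$$
These are subgroups of $\mathbb R$, and $\Theta(A)<\infty$ for finite $A\subset G$. The group $G_0$ is closed, and consists of those translations which commute with the flow. If $G_0=\mathbb R$, the flow is translation by a single Brownian motion, and we call it *rigid*. We exclude this case, so $G_0$ is discrete.

The process $D$ is a continuous martingale and a Feller process, whose traps are the points of $G_0$. On each component of $\mathbb R\setminus G_0$ it is therefore a regular diffusion in natural scale. We use the following classical facts [11, 19]. Let $\ell^r$ be the increasing process such that $(D-r)^+-\ell^r$ is a martingale; it vanishes for $r\in G_0$. There is a Radon measure $m$ on $\mathbb R\setminus G_0$, the *speed measure*, such that, as measures in $t$,
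$$1_{\{D_t\notin G_0\}}\,dt=\int m(dr)\,d\ell^r_t,\qquad d\langle D\rangle_t=2\int dr\,d\ell^r_t. \tag{3.1}$$
The pair $(G_0,m)$ determines the law of $D$. For $x,y$ in one component, the Green function is
$$g_\lambda(x,y):=\mathbb E_x\int_0^\infty e^{-\lambda t}\,d\ell^y_t=u(x\wedge y)\,v(x\vee y). \tag{3.2}$$
Here $u$ and $v$ are positive solutions of $f''=\lambda fm$, respectively increasing and decreasing, with $u'v-uv'=1$. For all other pairs $g_\lambda(x,y)=0$. In particular $g_\lambda$ is symmetric.

**Lemma 3.1.** *If $K_t-\int_0^tk_s\,ds$ is a martingale and $k$ is bounded and progressive, then $h^{-1}\mathbb E(K_{t+h}-K_t\mid\mathcal F_t)\to k_t$ in $L^1(e^{-t}dt\otimes\mathbb P)$ as $h\to0$.*

*Proof.* The averages $h^{-1}\int_t^{t+h}k_s\,ds$ converge to $k_t$ in this space, and conditional expectation is a contraction. ∎

**Theorem 3.2.** *Any two non-zero elements of $G$ have rational ratio. There is a real, continuous, positive definite, $G$-periodic function $b$, with $b(0)\le1$ and $b\not\equiv1$, such that*
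$$m(dx)=\frac{dx}{1-b(x)}+\sum_{r\in G\setminus G_0}\frac{\delta_r(dx)}{\theta(r)}. \tag{3.3}$$
*Any two trajectories satisfy $d\langle X^i,X^j\rangle_t=\Gamma(X^i_t-X^j_t)\,dt$, where $\Gamma=1$ on $G$ and $\Gamma=b$ elsewhere.*

*Proof.* We first find the atoms of $m$. Start $D$ at $r\notin G_0$. If $m(\{r\})>0$, then $d\ell^r_t=m(\{r\})^{-1}1_{\{D_t=r\}}dt$ by (3.1). Lemma 3.1, applied to $(D-r)^+$, gives $\theta(r)=1/m(\{r\})$.

Conversely, suppose that $\theta(r)<\infty$. By the strong Markov property,
$$\mathbb E(\ell^r_{t+h}-\ell^r_t\mid\mathcal F_t)\le\theta_h(r)\le h\,\theta(r).$$
So $\ell^r_t-\theta(r)t$ is a continuous supermartingale of finite variation, and hence is nonincreasing. Since $\ell^r$ is not identically zero and grows only when $D=r$, the process spends positive time at $r$, and $m(\{r\})>0$. Thus the atoms of $m$ are as in (3.3), and $G$ is countable.

Suppose that $x,y\in G$ have irrational ratio, and fix a compact interval $I$ of positive length disjoint from $G_0$. By equidistribution, for a set of $k\in\mathbb N$ of positive density there is $j\in\mathbb Z$ with $kx-jy\in I$. These points are distinct, and $\theta(kx-jy)\le Ck$ by subadditivity. Then $m(I)=\infty$, a contradiction.

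Next we show that $m$ has no singular continuous part. Work in one component of $\mathbb R\setminus G_0$, and set
$$g_\lambda(x)=g_\lambda(x,x)=\int_0^\infty\lambda e^{-\lambda t}\theta_t(x)\,dt.$$
This formula defines a continuous, even, subadditive function on $\mathbb R$. With $u,v$ as in (3.2), put $p=u'/u$ and $q=-v'/v$. Then $p,q\ge0$ and $p+q=1/g_\lambda$. In the sense of distributions, $p'=\lambda m-p^2$ and $q'=q^2-\lambda m$, so
$$(\log g_\lambda)''=2\lambda m-(p^2+q^2).$$
Since $\theta_t$ is nondecreasing and subadditive in $t$, and $\theta_t\le\sqrt t$, we have
$$\theta_1/(e\lceil\lambda\rceil)\le g_\lambda\le1,\qquad\lambda\ge1.$$
Also $\theta_1>0$ off $G_0$. So $\lambda^{-1}\log g_\lambda\to0$ locally uniformly, and $(p^2+q^2)\,dx/(2\lambda)\to m$ vaguely as $\lambda\to\infty$.

Set $d_\lambda=\sqrt\lambda\,g_\lambda$. The density $(p^2+q^2)/(2\lambda)$ lies between $d_\lambda^{-2}/4$ and $d_\lambda^{-2}/2$. Along a subsequence, $d_\lambda^{-2}dx$ therefore converges vaguely to a measure $\mu$ with $2m\le\mu\le4m$. By Lemma A.1 in the Appendix, a vague limit of measures $d^{-2}dx$, with $d$ continuous, even and subadditive, has no singular continuous part. Hence neither has $m$.

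It remains to identify the density $m'$ of the absolutely continuous part. Since $d\langle D\rangle\le4\,dt$, (3.1) gives $m'\ge1/2$ almost everywhere. It also gives $d\langle D\rangle_t=a(D_t)\,dt$, where $a=0$ on $G$ and $a=2/m'$ elsewhere. Set
$$a_h(x)=h^{-1}\mathbb E_x(D_h-x)^2\le4.$$
Apply Lemma 3.1 to $D^2$. The discounted occupation measure from $x$ has positive density $g_1(x,\cdot)$ with respect to $m$ on the component of $x$. So $a_h\to a$ in $L^1_{\rm loc}(dx)$, and $a_h(r)\to0$ for every $r\in G$.

Now $1-a_h(x)/2=h^{-1}\mathbb E\,\tilde\Phi_h(x)\tilde\Phi_h(0)$ is the Fourier transform of a symmetric probability measure. Let $b$ be the Fourier transform of a vague limit point of these measures. Testing against Schwartz functions gives $1-a/2=b$ almost everywhere. Since $a>0$ almost everywhere, $b\not\equiv1$. Finally,
$$\big|\sqrt{a_h(x+r)}-\sqrt{a_h(x)}\big|\le\sqrt{a_h(r)}$$
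shows that $b$ is $G$-periodic. The formula for the covariation follows by polarization. ∎

Let $\mathcal P(G)$ be the set of non-empty proper subsets $S$ of $G$, with the product topology. The cylinders $\{S:S\cap A=B\}$, with $A$ finite and $\varnothing\ne B\subsetneq A$, form a base of compact open sets. A *splitting measure* is a Radon measure $\Pi$ on $\mathcal P(G)$ which is invariant under translation by $G$ and satisfies
$$\Pi(r\in S,\ 0\notin S)=\Pi(0\in S,\ r\notin S),\qquad r\in G. \tag{3.4}$$
One should think of a locked family of trajectories, indexed by $G$, in which those indexed by $S$ break away to the right of the others.

**Proposition 3.3.** *There is a unique splitting measure $\Pi$ such that*
$$\Theta(A)=\Pi(S\cap A\ne\varnothing,\ x_0\notin S),\qquad x_0\in A\subset G,\quad A\text{ finite}. \tag{3.5}$$

*Proof.* Define a translation-invariant measure on $\mathcal P(G)$ by
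$$\Pi_h=h^{-1}\int_{\mathbb R}\mathbb P\big(\{r\in G:\tilde\Phi_h(r)>u\}\in\cdot\,\big)\,du.$$
It satisfies (3.4), and it satisfies (3.5) with $\Theta_h(A)/h$ on the left. By inclusion–exclusion,
$$\Pi_h(S\cap A=B)=h^{-1}\sum_{\varnothing\ne E\subset B}(-1)^{|E|+1}\big\{\Theta_h((A\setminus B)\cup E)-\Theta_h(A\setminus B)\big\}.$$
So the mass of every cylinder converges, and $\Pi_h$ has a vague limit with the required properties. The same formula gives uniqueness. ∎

We call $(b,G,\Pi)$ the *characteristics* of the flow. We have shown that they are admissible in the following sense.

**Definition 3.4.** A triple $(b,G,\Pi)$ is *admissible* if the following hold.

1. $G$ is a subgroup of $\gamma\mathbb Q$ for some $\gamma>0$, and $\Pi$ is a splitting measure on $\mathcal P(G)$.
2. $b$ is real, continuous, positive definite and $G$-periodic, with $b(0)\le1$ and $b\not\equiv1$.
3. With $\theta(r)=\Pi(r\in S,\,0\notin S)$, the group $G_0=\{r\in G:\theta(r)=0\}$ is discrete, and the measure (3.3) is locally finite on $\mathbb R\setminus G_0$.

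For an admissible triple we define $m$ and $\Theta$ by (3.3) and (3.5).

## 4. Time reversal

The *time reversal* of $\Phi$ is the flow $\hat\Phi_{ts}=\Phi_{-s,-t}^{-1}$. We also need its reflection, $\check\Phi_{ts}(y)=-\hat\Phi_{ts}(-y)$. By Lemma 2.1 with $n=1$, both are Brownian flows.

**Proposition 4.1.** *The flows $\Phi$, $\hat\Phi$ and $\check\Phi$ have the same separation process, and $\check\Theta(-A)=\Theta(A)$ for all finite $A$. The characteristics of $\hat\Phi$ are $(b,G,\Pi^c)$, where $\Pi^c$ is the image of $\Pi$ under $S\mapsto G\setminus S$.*

*Proof.* Apply Lemma 2.1 to the vectors $(0,x)$ and $(0,y)$ and take expectations, to obtain
$$\mathbb E_x(D_t-y)^+=\mathbb E_y(x-\hat D_t)^+.$$
Subtract $(x-y)^+$ and take Laplace transforms. This gives $\hat g_\lambda(y,x)=g_\lambda(x,y)=g_\lambda(y,x)$. The Green function determines $\mathbb E_x(D_t-y)^+$ for all $t$ and $y$, and hence the law of $D_t$. So $\hat D$ and $D$ have the same law. By stationarity, reflection does not change the separation process of a flow.

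Lemma 2.1 with $x=y$ shows that $\Theta_t(A)=\mathbb E\max_{x\in A}(x-\hat\Phi_t(x))=\check\Theta_t(-A)$. Changing the sign of the displacements replaces the level sets in the definition of $\Pi_h$ by their complements, which gives the last assertion. ∎

## 5. Uniqueness

We compute the increasing part of a maximum of trajectories. It will turn out to be symmetric between the forward and backward flows.

For $x,y\in\mathbb R^n$, let $I(x,y)$ be the set of indices which attain the maximum $M(x,y)$. Say that $i$ and $j$ are *locked* if $y_i-y_j\in G$. For $i,j\in I(x,y)$ we have $x_i-x_j=y_i-y_j$, so the division of $I(x,y)$ into locked classes is symmetric in $x$ and $y$. Define:

- $\kappa(x,y)=\Theta(\{y_i:i\in I(x,y)\})$ if $I(x,y)$ is a single class, and $\kappa(x,y)=0$ otherwise;
- $\chi_{ij}(x,y)=1$ if $I(x,y)$ consists of exactly two classes, whose least elements are $i<j$, and $\chi_{ij}(x,y)=0$ otherwise.

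Let $X$ be an $n$-point motion, and write $\ell^{ij,r}$ for the process $\ell^r$ of $X^j-X^i$.

**Lemma 5.1.** *There is a Lebesgue-null set $\mathcal N\subset\mathbb R\setminus G$ with the following property. If no difference $y_j-y_i$ lies in $\mathcal N$, then the increasing part $\Lambda$ of the submartingale $M(X_t,y)$ is given by*
$$d\Lambda_t=\kappa(X_t,y)\,dt+\sum_{i<j}\chi_{ij}(X_t,y)\,d\ell^{ij,\,y_j-y_i}_t. \tag{5.1}$$
*The quadratic variation of $M(X_t,y)$ is $t$.*

*Proof.* Write $N^\flat$ for the finite variation part of a continuous semimartingale $N$. If $N\ge0$, then Tanaka's formula shows that $dN^\flat\ge0$ on $\{N=0\}$. Applying this to $N\pm K$, we obtain
$$|K|\le N\quad\Longrightarrow\quad|dK^\flat|\le dN^\flat\ \text{ on }\{N=0\}. \tag{5.2}$$

Set $Z^i=X^i-y_i$ and $\ell^{ij}=\ell^{ij,y_j-y_i}$. For a non-empty index set $I$, let $M^I=\max_{i\in I}Z^i$, let $\Lambda^I$ be its increasing part, and let $E_I$ be the set of times when the $Z^i$, $i\in I$, are all equal. The set of times when $I(X_t,y)=I$ is contained in $E_I$. It is also contained in an open set on which $M(X_t,y)=M^I_t$, so $d\Lambda=d\Lambda^I$ there. It suffices to find $d\Lambda^I$ on $E_I$.

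Fix $i\in I$. Since $0\le M^I-Z^i\le\sum_{j\in I}(Z^j-Z^i)^+$, (5.2) gives
$$d\Lambda^I\le\sum_{j\in I}d\ell^{ij}\quad\text{on }E_I. \tag{5.3}$$
By (3.1) and (3.3), if $i,j$ are locked then $d\ell^{ij}=\theta(y_j-y_i)1_{\{Z^i=Z^j\}}dt$. If they are not locked, then $\{t:Z^i_t=Z^j_t\}$ is Lebesgue-null.

*One class.* Applying (5.3) to the subsets of $I$, we see that $\Lambda^I$ has a bounded density in time. On $E_I$ we have
$$\mathbb E(M^I_{t+h}-M^I_t\mid\mathcal F_t)=\Theta_h(\{y_i:i\in I\}).$$
By Lemma 3.1, the density on $E_I$ is $\Theta(\{y_i:i\in I\})$.

*Two classes.* Let the classes be $I_1\ni i$ and $I_2\ni j$. Then
$$|M^I-Z^i\vee Z^j|\le N:=\sum_{k\in I_1}|Z^k-Z^i|+\sum_{k\in I_2}|Z^k-Z^j|.$$
The process $N$ vanishes on $E_I$. Moreover $N^\flat$ is absolutely continuous and $E_I$ is Lebesgue-null. So (5.2) gives $d\Lambda^I=d\ell^{ij}$ on $E_I$.

*Three or more classes.* Again $E_I$ is Lebesgue-null, so locked pairs contribute nothing to (5.3). It suffices to choose $\mathcal N$ so that $d\ell^{ij}$ does not charge $\{Z^k=Z^i\}$ when $i,j,k$ lie in different classes.

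Consider the planar martingale $R=(X^j-X^i,\,X^k-X^i)$. Its covariance density $\Sigma_t$ is the Gram matrix of $e_j-e_i$ and $e_k-e_i$, where $e_i,e_j,e_k$ are unit vectors whose inner products are the corresponding values of $\Gamma$. The set $\{b=1\}$ is a proper closed subgroup or is empty, so by (3.3) no separation spends positive time in $\{b=1\}\setminus G$. Therefore, at almost every time when none of the three separations lies in $G$, the three unit vectors are distinct. Three distinct points of a sphere are not collinear, so $\det\Sigma_t>0$ at such times.

Krylov's estimate [13, Chapter 2] states that, for a continuous planar martingale with covariance density $\Sigma$, the exit time $T$ from a disc, and Borel $\varphi\ge0$,
$$\mathbb E\int_0^T(\det\Sigma_t)^{1/2}\varphi(R_t)\,dt\le C\|\varphi\|_{L^2}.$$
Hence the discounted occupation measure of $R$ is absolutely continuous on $\{(r,s):r,s,s-r\notin G\}$. By (3.1), on this set it equals $m(dr)\mu_r(ds)$, where
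$$\mu_r(ds)=\mathbb E\int_0^\infty e^{-t}1_{\{X^k_t-X^i_t\in ds\}}\,d\ell^{ij,r}_t.$$
So, for Lebesgue-almost all $r\notin G$, the measure $\mu_r$ has no atom outside $G\cup(r+G)$. Take $\mathcal N$ to be the union of the exceptional sets over all triples $i,j,k$. This proves (5.1).

Finally, the quadratic variation of $M(X,y)-Z^i$ does not charge the set where this process vanishes. On that set, $d\langle M(X,y)\rangle=d\langle Z^i\rangle=dt$. ∎

**Theorem 5.2.** *Let $\Phi$ and $\Phi'$ be non-rigid Brownian flows with the same separation process. Suppose that $\Theta(A)=\Theta'(A)$ for all $A\subset G$ with $|A|\le n$. Then $\Phi$ and $\Phi'$ have the same $n$-point motions.*

*Proof.* Let $X$ be the $n$-point motion of $\Phi$ from $x$. Let $Y$ be an independent $n$-point motion of $\hat\Phi'$ from $y$. Take independent exponential times $\tau,\sigma$ of rate $\lambda$, and write $U$ and $V$ for the laws of $X_\tau$ and $Y_\sigma$. Set
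$$U^{ij}_r=\mathbb E\int_0^\infty\lambda e^{-\lambda t}\delta_{X_t}\,d\ell^{ij,r}_t,$$
and define $V^{ij}_r$ from $Y$ in the same way. By Proposition 4.1, the separations of $X$ and of $Y$ have the same speed measure $m$. So, on the set where the difference of coordinates $j$ and $i$ is not in $G$,
$$U=\int m(dr)\,U_r^{ij},\qquad V=\int m(dr)\,V^{ij}_r. \tag{5.4}$$
In particular, under $U$ and $V$, the differences of coordinates have absolutely continuous laws off $G$.

Let $W$ be a bounded smooth function with bounded derivatives. Lemma 5.1 applies for $V$-almost all $y'$. By Itô's formula,
$$\lambda\big\{\mathbb EW(M(X_\tau,y'))-W(M(x,y'))\big\}=\int\big(\tfrac12W''(M)+W'(M)\kappa\big)\,dU+\sum_{i<j}\int W'(M)\chi_{ij}\,dU^{ij}_{y'_j-y'_i},$$
where the integrands are evaluated at $(\cdot,y')$. Integrate against $V(dy')$ and use (5.4). We obtain
$$\lambda\big\{\mathbb EW(M(X_\tau,Y_\sigma))-\mathbb EW(M(x,Y_\sigma))\big\}=Q,$$
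where
$$Q=\iint\big(\tfrac12W''(M)+W'(M)\kappa\big)\,dU\,dV+\sum_{i<j}\int_{\mathbb R\setminus G}m(dr)\iint W'(M)\chi_{ij}\,dU^{ij}_r\,dV^{ij}_r.$$
All these integrals converge absolutely, since $\kappa$ is dominated as in (5.1) and $\mathbb E\Lambda_t\le C\sqrt t$ uniformly in $y'$.

Now exchange the roles of the two processes. We have $M(x',Y_t)=M(-Y_t,-x')$, and $-Y$ is an $n$-point motion of $\check\Phi'$. Apply Lemma 5.1 to this flow, for $U$-almost all $x'$. The maximizing indices and their classes are unchanged. When they form a single class $I$, the rate is
$$\check\Theta'(\{-x'_i:i\in I\})=\Theta'(\{x_i':i\in I\})=\kappa(x',Y_t),$$
by Proposition 4.1 and the hypothesis. The local times are those of $Y^j-Y^i$ at the levels $x'_j-x'_i$. So the same calculation gives
$$\lambda\big\{\mathbb EW(M(X_\tau,Y_\sigma))-\mathbb EW(M(X_\tau,y))\big\}=Q.$$

Hence $\mathbb EW(M(X_\tau,y))=\mathbb EW(M(x,Y_\sigma))$ for all $\lambda$. By uniqueness of Laplace transforms and continuity in $t$, the variables $M(\Phi_t(x),y)$ and $M(x,Y_t)$ have the same law. By Lemma 2.1, this is also the law of $M(\Phi'_t(x),y)$. Therefore
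$$\mathbb P(\Phi_t(x_i)\le y_i\text{ for all }i)=\mathbb P(\Phi'_t(x_i)\le y_i\text{ for all }i)$$
for all $x$, $y$ and $t$. ∎

## 6. Construction of the flows

We obtain every admissible triple by successive limits, using Proposition 2.2. Two lemmas identify the characteristics of a limit. The first is a form of Stone's continuity theorem for speed measures [23].

Let $J=(0,c)$, with $0<c\le\infty$, and let $m$ be a Radon measure on $J$. For $\varphi\in C_c(J)$ set
$$f(x)=\int(y-x)^+\varphi(y)\,m(dy). \tag{6.1}$$

**Lemma 6.1.** *Let flows $\Phi^n$ converge to a Brownian flow $\Phi$. Suppose that, for all $\varphi\in C_c(J)$, $x\in J$ and $t>0$,*
$$\mathbb E_xf(D^n_t)-f(x)-\int_0^t\mathbb E_x\varphi(D^n_s)\,ds\to0. \tag{6.2}$$
*Then $\Phi$ has no traps in $J$, and its speed measure on $J$ is $m$. Condition (6.2) holds if the $\Phi^n$ are Brownian, each compact subset of $J$ is eventually free of their traps, and their speed measures converge vaguely to $m$ on $J$.*

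*Proof.* The function $f$ is bounded and continuous on $[0,\infty)$. In the limit, (6.2) becomes
$$\int\mathbb E_x(\ell^y_t)\,\varphi(y)\,m(dy)=\int_0^t\mathbb E_x\varphi(D_s)\,ds.$$
If $x$ were a trap, the left side would be $0$ and the right side $t\varphi(x)$. So there are no traps in $J$. By (3.1), the same identity holds with the speed measure of $\Phi$ in place of $m$. Take Laplace transforms and use $g_\lambda>0$ to see that the two measures agree.

For the last assertion, define $f_n$ by (6.1) from the speed measure of $\Phi^n$. With $f_n$ in place of $f$, the expression in (6.2) vanishes, and $f_n\to f$ uniformly on $[0,\infty)$. ∎

Whenever we apply this lemma with $c<\infty$, the flows $\Phi^n$ will commute with translation by $c$. Then so does $\Phi$, and $G_0=c\mathbb Z$. For $c=\infty$ we have $G_0=\{0\}$. In both cases, periodicity and symmetry determine the whole speed measure, and hence $b$ and $G$.

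**Lemma 6.2.** *Let flows $\Phi^n$ converge to a Brownian flow $\Phi$, and let $A$ be a finite set containing $0$. Suppose there are a constant $C$, numbers $\Theta^n(B)\in[0,C]$, and a function $\eta(\varepsilon)\to0$ as $\varepsilon\to0$, such that, for $0\in B\subset A$, $r\in A$ and small $\varepsilon$,*
$$|\Theta^n_t(B)-t\,\Theta^n(B)|\le C\int_0^t\mathbb P(\tilde\Phi^n_s\text{ is not constant on }B)\,ds, \tag{6.3}$$
$$\int_0^t\mathbb P_r(0<|D^n_s-r|<\varepsilon)\,ds\le\eta(\varepsilon)\,\mathbb E_r|D^n_t-r|. \tag{6.4}$$
*If $\Theta^n(A)$ converges, then its limit is the rate $\Theta(A)$ of $\Phi$.*

*Proof.* Taking $B=\{0,r\}$ in (6.3) gives $\mathbb E_r|D^n_t-r|\le4Ct$. By (6.4) and Markov's inequality,
$$\int_0^t\mathbb P_r(D^n_s\ne r)\,ds\le4Ct\,(\eta(\varepsilon)+t/\varepsilon).$$
So $|\Theta_t^n(A)/t-\Theta^n(A)|\le4C^2|A|(\eta(\varepsilon)+t/\varepsilon)$. Let $n\to\infty$, then $t\to0$, then $\varepsilon\to0$. ∎

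Suppose that the $\Phi^n$ are themselves Brownian, and that their rates $\Theta^n(A)$ are bounded. Then (6.3) follows from Lemma 5.1, with $y$ equal to the starting point. Also $\mathbb E_r\ell^y_t\le\mathbb E_r|D_t-r|$ for all $y$. So, by (3.1), condition (6.4) holds provided that, for each $r\in A$ which is not a trap,
$$\sup_nm_n(\{x:0<|x-r|<\varepsilon\})\to0\quad\text{as }\varepsilon\to0. \tag{6.5}$$

Our first construction is also a limit theorem.

**Proposition 6.3.** *Let $F_n$ be stationary disturbances, with rates $\rho_n$, such that $|\tilde F_n|\le\varepsilon_n\to0$, $\mathbb E\tilde F_n(0)=0$ and $\rho_n\mathbb E\tilde F_n(0)^2=1$. If $c<\infty$, suppose that they commute with translation by $c$. Assume that*
$$b_n(x):=\rho_n\mathbb E\tilde F_n(0)\tilde F_n(x)\to b(x)<1$$
*locally uniformly on $J$. Then the disturbance flows converge to the Brownian flow with $\Pi=0$ whose speed measure on $J$ is $dx/(1-b)$.*

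*Proof.* The sequence is diffusive by the central limit theorem. Take $m=dx/(1-b)$ in (6.1), so that $f''=\varphi/(1-b)$ is continuous with compact support. The jump $\Delta=\tilde F_n(x)-\tilde F_n(0)$ has mean $0$, is bounded by $2\varepsilon_n$, and satisfies $\rho_n\mathbb E\Delta^2=2(1-b_n(x))$. By Taylor's theorem,
$$\rho_n\mathbb E\big(f(x+\Delta)-f(x)\big)=(1-b_n(x))f''(x)+o(1)=\varphi(x)+o(1),$$
uniformly in $x$. So (6.2) holds. Every limit point has speed measure $m$, which has no atoms, so $G=G_0$ and $\Pi=0$. The limit point is unique by Theorem 5.2. ∎

The convergence theorem of [17] for Poisson disturbance flows is the case $c=1$, $b=0$, together with Proposition 2.3.

**Proposition 6.4.** *Every admissible triple is the triple of characteristics of a Brownian flow.*

*Proof.* Let $c$ be the least positive element of $G_0$, with $c=\infty$ if there is none.

*Step 1: $G=G_0$.* Write $b(x)=\int\cos(kx)\,\mu(dk)$, where $\mu$ is a symmetric measure of mass at most $1$ on $G^\perp=\{k:kG\subset2\pi\mathbb Z\}$. Let $\mu_n$ be the restriction of $\mu$ to $[-n,n]$, made up to a probability measure by adding a multiple of the uniform distribution on $G^\perp\cap[-n,n]$. Take $K_n$ with law $\mu_n$ and an independent uniform $\zeta\in[0,2\pi)$. For $n\ge2$ set
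$$F_n(x)=x+\sqrt2\,n^{-2}\cos(K_nx+\zeta),\qquad\rho_n=n^4.$$
These maps are increasing and stationary. The function $b_n$ is the Fourier transform of $\mu_n$, and $b_n\to b$ locally uniformly on $J$. If $b<1$ on $J$, Proposition 6.3 gives the flow. Otherwise, construct the flows for $(1-\varepsilon)b$ and let $\varepsilon\to0$. Their speed measures converge to $m$ by dominated convergence, and Lemma 6.1 applies.

From now on $G\ne G_0$. The measure $m_0=dx/(1-b)$ is $G$-periodic and locally finite off $G_0$, so it is locally finite on $\mathbb R$.

*Step 2: $G=\gamma\mathbb Z$, and there is a bounded stationary sequence $(\xi_r)_{r\in G}$ such that*
$$\Theta(A)=\mathbb E\big(\max_{r\in A}\xi_r-\xi_0\big). \tag{6.6}$$
Let $\Psi$ be the flow from Step 1 with characteristics $(b,G,0)$. It commutes with translation by $G$. Choose a smooth function $w\ge0$, supported in $(0,\gamma)$, with average $1$ over this interval. Take $\zeta$ uniform on $[0,\gamma)$ and independent of $\xi$. For small $\delta$, the map
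$$F_\delta(x)=x+\delta\sum_{r\in G}\xi_r\,w(x-r-\zeta)-\delta\,\mathbb E\xi_0$$
is increasing and stationary. It commutes with translation by $G_0$, because $\xi$ is almost surely $G_0$-periodic. For each $x$,
$$\big(\tilde F_\delta(x+r)-\tilde F_\delta(x)\big)_{r\in G}\quad\text{has the law of}\quad\big(\delta\,w(\zeta)(\xi_r-\xi_0)\big)_{r\in G}. \tag{6.7}$$

Let $\Phi^\delta$ be the flow which follows $\Psi$ and, in addition, applies independent copies of $F_\delta$ at rate $1/\delta$. The jumps of a trajectory have mean $0$ and contribute variance $O(\delta)$ per unit time. So $\Phi^\delta$ is diffusive as $\delta\to0$. Let $\Phi$ be a limit point.

For a Lipschitz function $f$, set
$$\mathcal Kf(x)=\delta^{-1}\mathbb E\big(f(x+\Delta)-f(x)\big),\qquad\Delta=\tilde F_\delta(x)-\tilde F_\delta(0).$$
Here $\mathbb E\Delta=0$ and $|\Delta|\le C\delta$. Let $E$ be a bounded Borel set disjoint from $G$. The function $f_E(x)=\int_E(x-y)^+m_0(dy)$ is convex, so $\mathcal Kf_E\ge0$. Between jumps, $f_E(D^\delta)$ has drift $1_E(D^\delta)$, by (3.1) for $\Psi$. Hence
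$$\int_0^t\mathbb P_x(D^\delta_s\in E)\,ds\le\mathbb E_xf_E(D^\delta_t)-f_E(x)\le m_0(E)\,\mathbb E_x|D^\delta_t-x|. \tag{6.8}$$
This gives (6.4).

Now let $f$ be given by (6.1), with $m$ as in (3.3). The process $f(D^\delta)$ has drift $(\varphi1_{\mathbb R\setminus G}+\mathcal Kf)(D^\delta)$. The derivative $f'$ is continuous, apart from finitely many jumps of size $\varphi(r)/\theta(r)$ at points $r\in G\cap J$. There are three cases.

- At $r\in G$, (6.7) gives $\mathbb E\Delta^+=\delta\theta(r)$, so $\mathcal Kf(r)=\varphi(r)+o(1)$.
- At points further than $C\delta$ from $G$, we have $\mathcal Kf=o(1)$ uniformly.
- At the remaining points, $\mathcal Kf$ is bounded, and it vanishes outside a fixed compact set. By (6.8), the expected time spent at such points of this compact set tends to $0$.

So (6.2) holds, and $\Phi$ has speed measure $m$.

Finally, let $0\in B\subset G$ with $B$ finite. Between jumps, the processes $\Phi^\delta_t(r)-r$, $r\in B$, are trajectories of $\Psi$. They keep their order, so their maximum has no drift. A jump changes the maximum by $O(\delta)$. When the processes are all equal, the mean change is $\delta\Theta(B)$, by (6.6) and (6.7). This gives (6.3), and Lemma 6.2 shows that $\Phi$ has the required rates.

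*Step 3: $G=\gamma\mathbb Z$.* If $G_0\ne\{0\}$, then $\Pi$-almost every $S$ is $G_0$-periodic, so $\Pi$ has finite mass $|\Pi|$. Then (6.6) holds with $\xi=|\Pi|\,1_S$, where $S$ has law $\Pi/|\Pi|$.

Suppose that $G_0=\{0\}$. Let $(S_i)$ be a Poisson process of intensity $\alpha\Pi$, and set
$$Y_r=\alpha^{-1}\sum_i\big(1_{S_i}(r)-1_{S_i}(0)\big),\qquad r\in G.$$
For each $r$ only finitely many terms are non-zero. The sequence $Y$ has stationary increments. It has mean $0$ by (3.4), and variance $2\theta(r)/\alpha=O(|r|)$ by subadditivity. For finite $A\ni0$, conditioning on the number of sets $S_i$ which are non-constant on $A$ shows that $\mathbb E\max_AY\to\Theta(A)$ as $\alpha\to0$.

The sequence $\xi_r=Y_r-L^{-1}\sum_{k=1}^LY_{r-k\gamma}$ is stationary. Its increments differ from those of $Y$ by $O(L^{-1/2})$ in $L^2$. By truncating $\xi$ and taking a diagonal sequence, we find bounded stationary sequences $\xi^n$ for which the right side of (6.6) converges to $\Theta(A)$ for every finite $A\subset G$.

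Step 2 provides flows $\Phi^n$ with covariance function $b$ and these rates. Since $\theta^n(r)\to\theta(r)>0$ for $r\ne0$, their speed measures converge vaguely to $m$ on $(0,\infty)$. Off $G$ these measures all equal $m_0$, so (6.5) holds. By Lemmas 6.1 and 6.2, any limit point has characteristics $(b,G,\Pi)$.

*Step 4: $G$ is not cyclic.* Choose cyclic groups $G_n\uparrow G$, each containing $G_0$. Let $\Pi_n$ be the image of $\Pi$ under $S\mapsto S\cap G_n$, restricted to $\mathcal P(G_n)$. The triples $(b,G_n,\Pi_n)$ are admissible, so the previous steps give flows $\Phi^n$. Their speed measures increase to $m$, which gives (6.5). Also $\Theta^n(A)=\Theta(A)$ once $A\subset G_n$. Apply Lemmas 6.1 and 6.2 again. ∎

## 7. Classification and convergence

Theorem 3.2, Proposition 3.3, Theorem 5.2 and Proposition 6.4 combine to give our first main result.

**Theorem 7.1.** *The map which sends a flow to its characteristics is a bijection from the non-rigid Brownian flows to the admissible triples $(b,G,\Pi)$. The flows on the circle are those with $1\in G_0$, and for these $G\subset\mathbb Q$.*

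Say that a Markov process with transition laws $\nu_t$ is *sticky* at $x$ if
$$0<\int_0^\infty e^{-t}\nu_t(x,\{x\})\,dt<1.$$
By (3.1) and (3.3), the separation process of a Brownian flow is sticky exactly on $G\setminus G_0$.

**Theorem 7.2.** *Let $(\Phi^n)$ be a diffusive sequence of flows.*

(a) *The sequence is relatively compact, and each limit point is rigid or is one of the flows of Theorem 7.1. All these flows arise as limits of disturbance flows.*

(b) *The sequence converges to the flow with characteristics $(b,G,\Pi)$ if and only if both of the following hold. First, for each starting point and each $t$, the law of $D^n_t$ converges to that of the diffusion with traps $G_0$ and speed measure (3.3). Second,*
$$\lim_{t\to0}\limsup_{n\to\infty}\big|t^{-1}\Theta^n_t(A)-\Pi(S\cap A\ne\varnothing,\ 0\notin S)\big|=0$$
*for every finite $A\subset G$ containing $0$.*

(c) *If the laws of $D^n_t$ converge for each starting point and each $t$, and the limit is nowhere sticky, then $\Phi^n$ converges. For flows on the circle, it is enough to exclude stickiness at rational points.*

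*For disturbance flows on the circle, the convergence holds weakly in $D^\circ(\mathbb R,\mathcal D)$.*

*Proof.* Part (a) follows from Proposition 2.2 and Theorem 7.1. The conditions in (b) are necessary, because the law of $D_t$ and the number $\Theta_t(A)$ are continuous under convergence of flows. Conversely, they force every limit point to have characteristics $(b,G,\Pi)$, so the limit point is unique. In (c), all limit points have the same separation process. Either they are all rigid, or they all have $G=G_0$ and $\Pi=0$, and Theorem 5.2 applies. On the circle, only rational points can be sticky. The last assertion is Proposition 2.3. ∎

We record some consequences. The first removes the regularity and non-degeneracy hypotheses from the construction of Harris flows.

**Corollary 7.3.** *Let $b$ be a real, continuous, positive definite function with $b(0)\le1$ and $b(x)<1$ for $x\ne0$. There is exactly one Brownian flow whose trajectories have covariation $b(X^i-X^j)\,dt$ while apart. The same holds on the circle.*

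*Proof.* The triple $(b,\{0\},0)$ is admissible, which gives existence. For any such flow, the separation has positive diffusivity at every non-zero value. This excludes non-zero traps and atoms, so the characteristics are $(b,\{0\},0)$. On the circle, replace $\{0\}$ by $\mathbb Z$. ∎

The next result shows that the covariance of a limit is obtained by harmonic averaging.

**Corollary 7.4.** *Let $\Phi^n$ be Brownian flows on the circle with characteristics $(b_n,\mathbb Z,0)$. Suppose that $dx/(1-b_n)$ converges vaguely on $(0,1)$ to a Radon measure $m$ with no atom at a rational point. Then $m=dx/(1-b)$ for some continuous positive definite function $b$, and $\Phi^n$ converges to the flow with characteristics $(b,\mathbb Z,0)$.*

*Proof.* By Lemma 6.1 every limit point has speed measure $m$. Now apply Theorem 7.1. ∎

For example, take $b_n(x)=\frac12\cos2\pi x+\frac12\cos2\pi nx$. These covariances converge weakly to $\frac12\cos2\pi x$. The average of $(\alpha-\frac12\cos u)^{-1}$ over a period is $(\alpha^2-\frac14)^{-1/2}$, so the flows converge to the Harris flow with
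$$b(x)=1-\tfrac12\sqrt{(1-\cos2\pi x)(3-\cos2\pi x)}.$$

Finally, the hypothesis on stickiness in Theorem 7.2(c) cannot be dropped.

**Corollary 7.5.** *For every $N\ge3$ there are two Brownian flows on the circle which have the same $(N-1)$-point motions and different $N$-point motions. A non-rigid Brownian flow is invariant under time reversal if and only if $\Pi=\Pi^c$, and this can fail.*

*Proof.* Take $b=0$ and $G=N^{-1}\mathbb Z$. Identify the $\mathbb Z$-periodic subsets of $G$ with the subsets of $G/\mathbb Z$. Let $\Pi_+$ and $\Pi_-$ be the counting measures on the non-empty proper subsets of even and of odd size. Both triples are admissible, with $\theta=2^{N-3}$ on $G\setminus\mathbb Z$.

If $A$ meets fewer than $N$ cosets, then each non-constant pattern on $A$ has equally many even and odd extensions. So $\Theta_+(A)=\Theta_-(A)$, and the $(N-1)$-point motions agree by Theorem 5.2. For $A=\{0,1/N,\dots,(N-1)/N\}$ we have $\Theta_+(A)=2^{N-2}-1$ and $\Theta_-(A)=2^{N-2}$, so the $N$-point motions differ.

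The criterion for reversibility follows from Proposition 4.1 and Theorem 7.1. For odd $N$ we have $\Pi_+^c=\Pi_-$, so the two flows above are time reversals of each other. ∎

The group $G$ can be dense. Let $G$ be the dyadic rationals and $b=0$. Let $P_k$ be the law of the union of a random collection of cosets of $2^{-k}\mathbb Z$ in $G$, each included independently with probability $1/2$. Take $\Pi=\sum_{k\ge0}4^kP_k$. Then $\theta(r)=(4^j-1)/12$ when $r$ has denominator $2^j$, so the triple is admissible. In the corresponding flow on the circle, trajectories lock at every dyadic separation.

## Appendix

### A.1. Limits of inverse squares of subadditive functions

**Lemma A.1.** *Let $d_n:\mathbb R\to[0,\infty)$ be continuous, even and subadditive, with $d_n(0)=0$. Suppose that the measures $\mu_n=d_n^{-2}dx$ converge vaguely, on an open interval $J$, to a Radon measure $\mu$. Then $\mu$ has no singular continuous part.*

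*Proof.* Fix a compact interval $I\subset J$, with $\mu(I)>0$, whose endpoints are not atoms. Choose $\varepsilon>0$ such that $I^+=I+[-\varepsilon,\varepsilon]\subset J$. For large $n$, the masses $\mu_n(I^+)$ are bounded. Write $B_n(u)=\{d_n\le u\}$, so that $B_n(u)+B_n(v)\subset B_n(u+v)$.

Fix $k\in\mathbb N$. Divide $I$ into Borel sets $E^1_n,\dots,E_n^k$ of equal $\mu_n$-mass, ordered by the value of $d_n$. Thus $u_n^{j-1}\le d_n\le u_n^j$ on $E_n^j$, for some $0=u_n^0<u_n^1\le\dots\le u_n^k$. Passing to a subsequence, we may assume that $\mu_n|_{E^j_n}\to\mu^j$ weakly, and that $B_n(u_n^j)\cap I\to K^j$ in the Hausdorff metric. Then $\mu|_I=\sum_j\mu^j$. Each $\mu^j$ has mass $\mu(I)/k$ and is supported on $K^j$.

If every $K^j$ is finite, then $\mu|_I$ is atomic. Otherwise, let $j$ be the least index with $K^j$ infinite. The measures $\mu^i$ with $i<j$ are atomic. We shall show that those with $i\ge j+2$ are absolutely continuous. The singular continuous part of $\mu|_I$ then has mass at most $2\mu(I)/k$, and the lemma follows because $k$ and $I$ are arbitrary. We may assume that $j\le k-2$.

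We first find a scale at which volume grows by a bounded factor. Let $v$ range over the numbers $2^lu_n^j$, $l\ge0$, which are at most $2u_n^{j+1}$. The sets $\{v/2<d_n\le v\}$ cover $E_n^{j+1}$. Summing a geometric series for the second inequality, we have
$$\mu_n(E_n^{j+1})\le4\sum_vv^{-2}|B_n(v)\cap I|,\qquad\sum_vv^{-2}|B_n(9v)\cap I^+|\le108\,\mu_n(I^+).$$
So there are a constant $L$ and scales $v_n\in[u_n^j,2u_n^{j+1}]$ such that $P_n=B_n(v_n)\cap I$ has positive measure and
$$|B_n(9v_n)\cap I^+|\le L\,|P_n|.$$

Choose a maximal family of points $z\in B_n(8v_n)\cap[-\varepsilon,\varepsilon]$ for which the sets $z+P_n$ are disjoint. These sets lie in $B_n(9v_n)\cap I^+$, so there are at most $L$ of them. By maximality, $B_n(8v_n)\cap[-\varepsilon,\varepsilon]$ is covered by the sets $z+P_n-P_n\subset z+B_n(2v_n)$.

Pass to a further subsequence along which these points converge and, for $a=2,4,8$, the closed sets $B_n(av_n)$ converge to sets $H_a$ in the sense of Kuratowski. These sets are closed and symmetric, contain $0$, and satisfy $H_2+H_2\subset H_4$ and $H_4+H_4\subset H_8$. Moreover, $H_8\cap(-\varepsilon,\varepsilon)$ is covered by finitely many translates of $H_2$. A translate which contains $0$ lies in $H_4$, and the others are at positive distance from $0$. Hence, for some $\delta\in(0,\varepsilon)$,
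$$H_8\cap(-\delta,\delta)\subset H_4.$$
Since $K^j$ is infinite and $K^j-K^j\subset H_2$, the set $H_4$ contains arbitrarily small non-zero points. By induction, it contains all their integer multiples in $(-\delta,\delta)$. As $H_4$ is closed, it contains $(-\delta,\delta)$.

Let $|z|<\delta$, and choose $z_n\to z$ with $d_n(z_n)\le4v_n\le8u_n^{j+1}$. For $i\ge j+2$ and $y\in E_n^i$, we have $d_n(y)\ge u_n^{j+1}$, so $d_n(y+z_n)\le9d_n(y)$. The translate of $\mu_n|_{E_n^i}$ by $z_n$ is therefore at most $81\mu_n|_{I^+}$. In the limit, for every Borel set $E$,
$$\mu^i(E)\le81\,\mu\big((E+z)\cap I^+\big).$$
Averaging over $z$ gives $\mu^i(E)\le81\,\mu(I^+)\,|E|/(2\delta)$, as required. ∎

### A.2. Convergence in the space of weak flows

*Proof of Proposition 2.3.* Write $\Phi^n_I$ for the composition of the disturbances in the time interval $I$. We use three facts from [17, Propositions A.2, A.3 and the proof of A.5].

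- The complete metric $d_{\mathcal D}$ on circle maps gives convergence at continuity points, and $2d_{\mathcal D}(f,\mathrm{id})=\|f-\mathrm{id}\|$.
- The weak flow inequalities are preserved under limits.
- For a weak flow $\phi$, the distance $d_{\mathcal D}(\phi_I,\phi_{I'})$ is at most the sum of $\|\phi_{I''}-\mathrm{id}\|$ over the two intervals $I''$ which make up $I\triangle I'$.

Fix $T$ and set
$$\omega_n(\delta)=\sup\{\|\Phi^n_I-\mathrm{id}\|:I\subset[-T,T],\ |I|\le\delta\}.$$
Let $1/\varepsilon$ be an integer. Consider the trajectories started at times in $\delta\mathbb Z\cap[-T-\delta,T]$ from points of $\varepsilon\mathbb Z\cap[0,1)$. If each moves less than $\varepsilon$ during the following time $2\delta$, then monotonicity and periodicity give $\omega_n(\delta)\le3\varepsilon$. Each trajectory converges weakly to a Brownian motion $B$. So, for $\delta\le1$,
$$\limsup_n\mathbb P(\omega_n(\delta)>3\varepsilon)\le\frac{C_T}{\varepsilon\delta}\,\mathbb P\Big(\sup_{t\le2\delta}|B_t|\ge\varepsilon\Big),$$
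and the right side tends to $0$ as $\delta\to0$.

The countable family $(\Phi^n_{(s,t]})$, with $s<t$ rational, converges in law to $(\Phi_{ts})$. By Skorokhod's representation, we may assume that it converges almost surely. The limit satisfies the weak flow inequalities. By the last estimate and Fatou's lemma, $\|\Phi_{ts}-\mathrm{id}\|\to0$ almost surely as $t-s\to0$, uniformly over rational $s,t\in[-T,T]$. By the third fact, $(s,t)\mapsto\Phi_{ts}$ is uniformly continuous on bounded sets. It therefore extends to a continuous weak flow.

Approximate the endpoints of $I$ from a finite rational grid and use the third fact again. This gives
$$\sup_{I\subset[-T,T]}d_{\mathcal D}(\Phi^n_I,\Phi_I)\to0$$
in probability, for every $T$. Convergence in $D^\circ(\mathbb R,\mathcal D)$ follows, on taking the identity as the time change in its metric. ∎

## References

1. R. Arratia, *Coalescing Brownian motions on the line*, Ph.D. thesis, University of Wisconsin, 1979.
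2. P. Baxendale, Brownian motions in the diffeomorphism group I, *Compositio Math.* 53 (1984).
3. J. Bell, Time-reversal of coalescing diffusive flows and weak convergence of localized disturbance flows, *Electron. J. Probab.* 25 (2020), no. 103.
4. G. Chen, X. Li, E. B. Procaccia and Y. Zong, A Brownian web invariance principle: localized disturbance flows and Hastings–Levitov(0), arXiv:2611.22175.
5. P. H. da Costa, M. A. Högele and P. R. Ruffino, Stochastic $n$-point D-bifurcations of stochastic Lévy flows and their complexity on finite spaces, arXiv:1502.07915.
6. A. A. Dorogovtsev, One Brownian stochastic flow, *Theory Stoch. Process.* 10 (2004).
7. V. V. Fomichov, A note on weak convergence of the $n$-point motions of Harris flows, arXiv:1705.10240.
8. L. R. G. Fontes, M. Isopi, C. M. Newman and K. Ravishankar, The Brownian web: characterization and convergence, *Ann. Probab.* 32 (2004).
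9. T. E. Harris, Coalescing and noncoalescing stochastic flows in $R_1$, *Stochastic Process. Appl.* 17 (1984).
10. C. Howitt and J. Warren, Consistent families of Brownian motions and stochastic flows of kernels, *Ann. Probab.* 37 (2009).
11. K. Itô and H. P. McKean, *Diffusion Processes and Their Sample Paths*, Springer, 1965.
12. K. Khanin and L. Li, On asymptotic behavior of iterates of piecewise constant monotone maps, arXiv:2110.09731.
13. N. V. Krylov, *Controlled Diffusion Processes*, Springer, 1980.
14. Y. Le Jan and O. Raimond, Flows, coalescence and noise, *Ann. Probab.* 32 (2004).
15. S. Machado, Closed approximate subgroups: compactness, amenability and approximate lattices, preprint, 2020.
16. H. Matsumoto, Coalescing stochastic flows on the real line, *Osaka J. Math.* 26 (1989).
17. J. Norris and A. Turner, Weak convergence of the localized disturbance flow to the coalescing Brownian flow, *Ann. Probab.* 43 (2015), 935–970.
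18. V. V. Piterbarg, Expansions and contractions of isotropic stochastic flows of homeomorphisms, *Ann. Probab.* 26 (1998).
19. L. C. G. Rogers and D. Williams, *Diffusions, Markov Processes and Martingales*, Vol. 2, Cambridge University Press, 2000.
20. I. Z. Ruzsa, An analog of Freiman's theorem in groups, *Astérisque* 258 (1999).
21. E. Schertzer, R. Sun and J. M. Swart, Stochastic flows in the Brownian web and net, *Mem. Amer. Math. Soc.* 227 (2014).
22. D. Siegmund, The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes, *Ann. Probab.* 4 (1976).
23. C. Stone, Limit theorems for random walks, birth and death processes, and diffusion processes, *Illinois J. Math.* 7 (1963).
24. M. B. Vovchanskii, Convergence of solutions of SDEs to Harris flows, arXiv:1909.06291.
25. M. B. Vovchanskyi, Splitting for some classes of homeomorphic and coalescing stochastic flows, arXiv:2311.06439.
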